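\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{mathabx}
\usepackage[colorlinks = true]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\ubk}{\underline{\Bbbk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}

\newcommand{\scA}{\mathscr{A}}
\newcommand{\scB}{\mathscr{B}}
\newcommand{\scE}{\mathscr{E}}
\newcommand{\scF}{\mathscr{F}}
\newcommand{\scH}{\mathscr{H}}
\newcommand{\scK}{\mathscr{K}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\scN}{\mathscr{N}}
\newcommand{\scS}{\mathscr{S}}
\newcommand{\scT}{\mathscr{T}}
\newcommand{\cL}{\mathcal{L}}

\newcommand{\Perv}{\mathsf{Perv}}
\newcommand{\pH}{{}^p\!\mathscr{H}}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}

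\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfZ}{\mathsf{Z}}

\newcommand{\bGr}{\mathbf{Gr}}
\newcommand{\BD}{\mathbf{Gr}^{\mathrm{BD}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Higher nearby cycles, central sheaves and hyperbolic localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar and Riche proved that the higher nearby cycles of fusion sheaves on Be{\u\i}linson--Drinfeld Grassmannians with Iwahori level are well defined, are given by convolution with central sheaves, and are compatible with composition. We give a short proof of this theorem, by using hyperbolic localization to reduce it to a computation with the constant sheaf on an affine space.
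\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Gaitsgory's central sheaves~\cite{gaitsgory} are the nearby cycles obtained when a point of a curve, carrying a spherical perverse sheaf, runs into a marked point. When several points move, one can send them to the marked point in any order, or merge some of them first, and one wants all the outcomes to be canonically the same. This is needed for two points in~\cite{gaitsgory-app}, and for any number of points in~\cite{bbfk}. It was established by Achar and Riche in~\cite[Theorem~4.2]{ar}. This note gives a simpler proof of their theorem, in the same generality.

\subsection{The theorem of Achar and Riche}

A way of merging points and sending some of them to the origin is encoded by a surjective map $\alpha$ of finite pointed sets. Extending Be{\u\i}linson's description of unipotent nearby cycles, Achar and Riche attach to $\alpha$ a functor $\Upsilon^\alpha$, which is defined only when a certain inductive system stabilizes. They also construct composition morphisms $\Upsilon^{\beta\alpha} \to \Upsilon^\beta \Upsilon^\alpha$. Their theorem concerns fusion sheaves on a Be{\u\i}linson--Drinfeld Grassmannian with Iwahori level at the origin. It says that on these sheaves $\Upsilon^\alpha$ is defined and is computed by convolution, and that the composition morphisms are invertible. The precise statement is Theorem~\ref{thm:main}.

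\subsection{Reduction to the base}

We treat composition first. The composition morphism comes from an inductive system of morphisms of complexes, which exists whether or not the nearby cycles are defined, and we show that its cones vanish in the limit. These cones are built from the fusion sheaf by restrictions, direct images and tensor products that all come from the base. Hyperbolic localization along the fibers commutes with such operations, and it detects vanishing because the fibers are paved by Iwahori orbits. It also turns a fusion sheaf into a complex with constant cohomology sheaves. So it is enough to treat the constant sheaf on the base, where everything follows from the cohomology of a Jordan block.

The existence of $\Upsilon^\alpha$ and the formula for it are then consequences. Indeed $\alpha$ is the composition of at most two maps, one that merges points and one that sends a single point to the origin, and for these the answer is classical.

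\subsection{Comparison with earlier proofs}

The proof in~\cite{ar} starts from a product of one-parameter families, where it uses the K\"unneth theorem for nearby cycles. It transports the result to the Be{\u\i}linson--Drinfeld Grassmannian through a family of convolution--torsor Grassmannians. For this, the partially defined functors and the composition morphisms must both be shown to be compatible with smooth pullback and proper pushforward. None of these steps occurs below. The additional input is Braden's theorem~\cite{braden}, which is already part of the proof of the geometric Satake equivalence. Convolution spaces appear only within the classical facts of~\S\ref{ss:classical}, which~\cite{ar} uses as well.

Salmon, who had introduced a special case of $\Upsilon^\alpha$ in~\cite{salmon}, approaches these functors in~\cite{salmon2} through the vanishing topos and the $\Psi$-factorizability of Satake sheaves. In the complex analytic setting, Nadler~\cite{nadler} gives a microlocal criterion for nearby cycles to commute. We use neither theory.

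\subsection{Further comments}

The tool we rely on is well known. Richarz~\cite{richarz} showed that hyperbolic localization commutes with direct images along the base and with nearby cycles; see~\cite{hr} for applications to affine flag varieties. Its use as a conservative functor appears in~\cite[\S VI.4]{fs} and~\cite{aglr}, and Lemma~\ref{lem:conservative} adapts this idea to inductive systems. Lemma~\ref{lem:constant} is a variant of the constancy of weight functors under fusion~\cite[\S 6]{mv}. The closest work in method is that of Cass--van den Hove--Scholbach~\cite{cvs}. They use constant terms to reduce questions about degenerating Grassmannians to the case of a torus, and they also study motivic nearby cycles over higher-dimensional bases. Our contribution is to apply this technique to the cone of the composition morphism, and to deduce the whole theorem from that one vanishing statement.

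\section{Preliminaries}

\subsection{Conventions}

Let $\F$ be an algebraically closed field, $\ell$ a prime invertible in $\F$, and $\bk$ an algebraic extension of $\Q_\ell$ or $\F_\ell$. The schemes carrying our sheaves are of finite type over $\F$, and a \emph{complex} is an object of $D^{\mathrm{b}}_{\mathrm{c}}(-,\bk)$. On an ind-scheme we always work in a closed subscheme containing the support. Functors are derived, and Tate twists are ignored. We use freely that $\boxtimes$ commutes with direct images~\cite[Th.~finitude]{sga} and is perverse t-exact~\cite[\S 4.2]{bbd}, hence commutes with intermediate extension.

For a finite set $P$, let $\bA^P_\eta \subset \bA^P$ be the locus where all the coordinates $y_p$ are nonzero, and let $j$ be its inclusion. Given $f : X \to \bA^P$ and a locally closed $S \subset \bA^P$, we set $X_S = f^{-1}(S)$ and $X_\eta = f^{-1}(\bA^P_\eta)$. An immersion between subschemes of $\bA^P$ and its base change to $X$ are denoted by the same letter, and we write $\scK \otimes \scM$ for $\scK \otimes f^*\scM$.

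\subsection{Inductive systems}

Let $(M_c)$ be an inductive system in an abelian category, indexed by a directed set. It is \emph{stationary} if its transition maps are isomorphisms beyond some index. It is \emph{essentially zero} if for every $c$ the map $M_c \to M_{c'}$ vanishes for some $c' \geq c$. The latter property is stable under subquotients and extensions.

An inductive system $(\scK_c)$ of complexes on a scheme $X$ will be called \emph{negligible} if $\varinjlim_c \scH^i(\scK_c)_x = 0$ for all $i$ and all closed points $x$. In an inductive system of distinguished triangles, if two terms are negligible then so is the third.

\begin{lem}
\label{lem:negligible}
If $(\scK_c)$ is negligible, then $(\pH^n(\scK_c))$ is essentially zero for all $n$.
\end{lem}

\begin{proof}
Fix $c$ and $i$. Constructible sheaves are noetherian, so among the kernels of the maps $\scH^i(\scK_c) \to \scH^i(\scK_{c'})$ there is a largest one. Looking at stalks, we see that it is all of $\scH^i(\scK_c)$. Thus $(\scH^i(\scK_c))$ is essentially zero. Now truncation gives a functorial filtration of $\pH^n(\scK_c)$ whose graded pieces are subquotients of the objects $\pH^{n-i}(\scH^i(\scK_c))$ for $n - \dim X \leq i \leq n$.
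\end{proof}

\subsection{Jordan blocks}
\label{ss:jordan}

Let $g$ be a generator of $\Z_\ell(1)$, acting by translation on the continuous functions $\Z_\ell(1) \to \bk$. The kernel $L_a$ of $(g-1)^a$ does not depend on $g$, and has as a basis the functions $ng \mapsto \binom{n}{r}$ for $0 \leq r < a$. The operator $g-1$ maps $L_a$ onto $L_{a-1}$, with kernel $L_1 = \bk \cdot 1$. Let $\scL_a$ be the corresponding local system on $\bA^1 \smallsetminus \{0\}$. Inclusion and multiplication of functions give compatible morphisms
\[
\scL_a \hookrightarrow \scL_{a+1}, \qquad \scL_a \otimes \scL_b \to \scL_{a+b-1}.
\]
For $\ba : P \to \Z_{\geq 1}$, let $\scL_\ba$ be the local system $\bigboxtimes_{p \in P} \scL_{\ba(p)}$ on $\bA^P_\eta$.

\section{Composition of higher nearby cycles}

In this section $X$ is any scheme over $\bA^P$. The first two subsections recall the constructions of~\cite[\S 3]{ar}, in the form that we need.

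\subsection{Definition}
\label{ss:definition}

Write $P_* = P \amalg \{*\}$. Let $\alpha : P_* \to Q_*$ be a surjective map that is \emph{pointed}, i.e.~fixes $*$, and set $P_\alpha = \alpha^{-1}(*) \cap P$. With the convention $y_* = 0$, the formula $(y_q)_q \mapsto (y_{\alpha(p)})_p$ defines a closed immersion $\bar\alpha : \bA^Q \to \bA^P$. Through $\bar\alpha$ we regard $X_{\bar\alpha(\bA^Q)}$ as a scheme over $\bA^Q$. Let $i_\alpha$ be the restriction of $\bar\alpha$ to $\bA^Q_\eta$.

A function $\ba : P \to \Z_{\geq 1}$ is \emph{$\alpha$-special} if it equals $1$ outside $P_\alpha$. These functions form a directed set under the pointwise order. For a complex $\scF$ on $X_\eta$ they index the inductive system
\[
\Psi^\alpha_\ba(\scF) = i_\alpha^* j_* (\scF \otimes \scL_\ba)[|Q|-|P|].
\]

\begin{defn}[{\cite[Definition~3.1]{ar}}]
Let $\scF$ be perverse. Its \emph{$\alpha$-nearby cycles are well defined} if the system $(\pH^n \Psi^\alpha_\ba(\scF))$ is stationary for $n=0$ and essentially zero for $n \neq 0$. The stationary value is then denoted by $\Upsilon^\alpha(\scF)$.
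\end{defn}

The subspace $\bar\alpha(\bA^Q)$ is cut out by $|P|-|Q|$ equations, and restriction to the zero locus of one function lowers perverse degrees by at most $1$~\cite[Corollaire~4.1.10]{bbd}. Hence $i_\alpha^* j_*[|Q|-|P|]$ is left t-exact, and so is $\Psi^\alpha_\ba$. As $\scL_\ba \to \scL_{\ba'}$ is injective for $\ba \leq \ba'$, it also follows that for perverse $\scF$ the transition maps of $(\pH^0 \Psi^\alpha_\ba(\scF))$ are injective.

\subsection{The composition morphism and its cone}
\label{ss:composition}

Let $\beta : Q_* \to R_*$ be a second surjective pointed map, and let $\bc$ be $\beta\alpha$-special. Let $\ba$ agree with $\bc$ on $P_\alpha$, let $\bb$ agree with $\bc$ on $P \smallsetminus P_\alpha$, and let both equal $1$ elsewhere. For $q \in Q$ set
\[
\bd(q) = 1 + \sum_{\alpha(p)=q} (\bc(p)-1).
\]
Then $\ba$ is $\alpha$-special and $\bd$ is $\beta$-special. The map $\bc \mapsto (\ba,\bd)$ is increasing, and its image is cofinal because $\alpha$ is surjective.

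Let $V \subset \bA^P$ be the open subset where $y_p \neq 0$ for all $p \notin P_\alpha$. We factor $j$ and $i_\alpha$ as
\[
\bA^P_\eta \xrightarrow{\ j_1\ } V \xrightarrow{\ j_2\ } \bA^P
\qquad \text{and} \qquad
\bA^Q_\eta \xrightarrow{\ h\ } V \xrightarrow{\ j_2\ } \bA^P.
\]
Here $h$ is the base change of $\bar\alpha$ to $V$, so it is a closed immersion. The local system $\scL_\bb$ extends to $V$, and multiplication gives a morphism $h^*\scL_\bb \to \scL_\bd$, or equivalently a morphism of sheaves on $V$
\[
m_\bc : \scL_\bb \to h_* \scL_\bd.
\]
For complexes $\scF$ on $X_\eta$, $\scL$ on $\bA^P_\eta$ and $\scM$ on $V$, set
\begin{equation}
\label{eqn:Theta}
\Theta(\scF,\scL,\scM) = i_{\beta\alpha}^* \, j_{2*} \bigl( j_{1*}(\scF \otimes \scL) \otimes \scM \bigr)[|R|-|P|].
\end{equation}
The projection formula gives
\[
\Theta(\scF,\scL_\ba,\scL_\bb) = \Psi^{\beta\alpha}_\bc(\scF),
\qquad
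\Theta(\scF,\scL_\ba,h_*\scL_\bd) = \Psi^\beta_\bd \Psi^\alpha_\ba(\scF).
\]
(The first equality holds because $\scL_\bb$ is a local system on $V$. For the second, use $j_2 h = \bar\alpha j$, $i_{\beta\alpha} = \bar\alpha i_\beta$ and $\bar\alpha^* \bar\alpha_* = \mathrm{id}$.) So $m_\bc$ induces a morphism of inductive systems
\[
\kappa_\bc : \Psi^{\beta\alpha}_\bc(\scF) \to \Psi^\beta_\bd \Psi^\alpha_\ba(\scF).
\]
If $\scF$ is perverse, left t-exactness identifies the target of $\pH^0(\kappa_\bc)$ with the object $\pH^0 \Psi^\beta_\bd (\pH^0 \Psi^\alpha_\ba(\scF))$. When the three nearby cycles involved are well defined, $\pH^0(\kappa_\bc)$ for large $\bc$ is therefore a morphism
\begin{equation}
\label{eqn:composition}
\Upsilon^{\beta\alpha}(\scF) \to \Upsilon^\beta(\Upsilon^\alpha(\scF)).
\end{equation}

This is the composition morphism of~\cite[\S 3.7]{ar}. Indeed, $m_\bc$ is the unit $\mathrm{id} \to h_*h^*$ followed by multiplication, and this unit induces the base change morphism $\bar\alpha^* j_{2*} \to j_* h^*$. In~\cite{ar} that base change morphism is written in its other standard form, $\bar\alpha^* j_{2*} \to j_* j^* \bar\alpha^* j_{2*} = j_* h^*$, and is followed by the same multiplication.

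The two-term complexes $\scN_\bc = \mathrm{Cone}(m_\bc)$ form an inductive system. Setting $\Delta_\bc(\scF) = \Theta(\scF,\scL_\ba,\scN_\bc)$, we obtain an inductive system of distinguished triangles
\begin{equation}
\label{eqn:triangle}
\Psi^{\beta\alpha}_\bc(\scF) \xrightarrow{\kappa_\bc} \Psi^\beta_\bd \Psi^\alpha_\ba(\scF) \to \Delta_\bc(\scF) \xrightarrow{[1]}.
\end{equation}

\subsection{A criterion}

\begin{lem}
\label{lem:criterion}
Let $\scF$ be a perverse sheaf on $X_\eta$ such that $(\Delta_\bc(\scF))$ is negligible. Assume that $\Upsilon^\alpha(\scF)$ and $\Upsilon^\beta(\Upsilon^\alpha(\scF))$ are well defined. Then $\Upsilon^{\beta\alpha}(\scF)$ is well defined, and~\eqref{eqn:composition} is an isomorphism.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:negligible} and~\eqref{eqn:triangle}, for each $n$ the kernels and the cokernels of the maps $\pH^n(\kappa_\bc)$ form essentially zero systems.

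Let $n \neq 0$. The target of $\pH^n(\kappa_\bc)$ has a functorial filtration whose graded pieces are subquotients of the objects
\[
\pH^r \Psi^\beta_\bd \bigl( \pH^s \Psi^\alpha_\ba(\scF) \bigr), \qquad r,s \geq 0, \quad r+s=n.
\]
These systems are essentially zero, by the assumption on $\alpha$ if $s>0$ and by both assumptions if $s=0$. So the target of $\pH^n(\kappa_\bc)$ is essentially zero, and hence so is its source.

Now let $n=0$. The kernels have injective transition maps by~\S\ref{ss:definition}, so they vanish. The target is stationary, so the transition maps between the cokernels are eventually surjective, and the cokernels vanish for large $\bc$. Thus $\pH^0(\kappa_\bc)$ is an isomorphism for all large $\bc$, and in particular its source is stationary.
\end{proof}

\subsection{The case of the base}

\begin{lem}
\label{lem:base}
Take $X = \bA^P$. If $\scE$ is a complex on $\bA^P_\eta$ with constant cohomology sheaves, then $(\Delta_\bc(\scE))$ is negligible.
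\end{lem}

\begin{proof}
Using truncation triangles, we may assume that $\scE = \ubk$. Let $D_a$ be the stalk of $j_*\scL_a$ at $0 \in \bA^1$. It is computed by the complex $g-1 : L_a \to L_a$, so its cohomology is $\bk \cdot 1$ in degree $0$ and $L_a/L_{a-1}$ in degree $1$. The map $L_a/L_{a-1} \to L_{a+1}/L_a$ is zero, hence $\varinjlim_a H^\bullet(D_a) = \bk \cdot 1$.

Up to the common shift $[|R|-|P|]$, the stalks of the source and the target of $\kappa_\bc$ at any closed point are
\[
\bigotimes_{p \in P_{\beta\alpha}} D_{\bc(p)}
\qquad \text{and} \qquad
\bigotimes_{p \in P_\alpha} D_{\ba(p)} \otimes \bigotimes_{q \in Q_\beta} D_{\bd(q)}.
\]
In the limit, the cohomology of each is the line spanned by the germ of the section $1$. Since $m_\bc(1)=1$, the maps $\kappa_\bc$ induce an isomorphism between these lines.
\end{proof}

\section{Application to fusion sheaves}

\subsection{Statement}

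Let $G$ be a connected reductive group over $\F$, with a Borel subgroup $B$ and a maximal torus $T \subset B$. We use the usual notation $L^+G$, $I$, $\Gr_G$, $\Fl_G$ for the positive loop group, the Iwahori subgroup, the affine Grassmannian and the affine flag variety. Convolution on either ind-scheme is denoted by $\star$, and
\[
\sfZ : \Perv_{L^+G}(\Gr_G,\bk) \to \Perv_I(\Fl_G,\bk)
\]
is Gaitsgory's central functor.

For a finite set $P$, let $\bGr_P$ be the ind-scheme over $\bA^P$ that classifies the following data:
\begin{itemize}
\item a point $(y_p)_{p \in P}$ of $\bA^P$;
\item a $G$-bundle on the completion of $\bA^1$ along the union of $0$ and the $y_p$'s, trivialized away from this union;
\item a reduction to $B$ of the fiber of this bundle at $0$.
\end{itemize}
(In~\cite{ar} the bundle and its reduction are viewed as a torsor under a group scheme with Iwahori level at $0$.) The base change of $\bGr_P$ along $\bar\alpha$ is $\bGr_Q$. We have $(\bGr_P)_\eta = \Fl_G \times \BD_P$, where $\BD_P$ is the usual Be{\u\i}linson--Drinfeld Grassmannian over $\bA^P_\eta$.

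Let $u : U \to \bA^P_\eta$ be the inclusion of the locus where the $y_p$'s are pairwise distinct. Over $U$, the ind-scheme $\BD_P$ is $(\Gr_G)^P \times U$. Consider a collection $\scA = (\scA_i)_{i \in P_*}$, with $\scA_* \in \Perv_I(\Fl_G,\bk)$ and $\scA_p \in \Perv_{L^+G}(\Gr_G,\bk)$ for $p \in P$. We set
\[
\scS_P(\scA) = u_{!*} \Bigl( \bigl( \bigboxtimes_{p \in P} \scA_p \bigr) \boxtimes \ubk_U[|P|] \Bigr),
\qquad
\sfC_P(\scA) = \scA_* \boxtimes \scS_P(\scA).
\]
Thus $\sfC_P(\scA)$ is a perverse sheaf on $(\bGr_P)_\eta$, and is the intermediate extension of its restriction over $U$.

\begin{thm}[{\cite[Theorem~4.2]{ar}}]
\label{thm:main}
Let $\scA$ be as above, and let $\alpha : P_* \to Q_*$ be a surjective pointed map.
\begin{enumerate}
\item
\label{it:formula}
The $\alpha$-nearby cycles of $\sfC_P(\scA)$ are well defined, and there is a canonical isomorphism $\Upsilon^\alpha(\sfC_P(\scA)) \cong \sfC_Q(\scB)$, where
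\[
\scB_* = \scA_* \star \Bigl( \bigstar_{p \in P_\alpha} \sfZ(\scA_p) \Bigr),
\qquad
\scB_q = \bigstar_{p \in \alpha^{-1}(q)} \scA_p \quad (q \in Q).
\]
\item
\label{it:composition}
For every surjective pointed map $\beta : Q_* \to R_*$, the morphism~\eqref{eqn:composition} is an isomorphism for $\scF = \sfC_P(\scA)$.
\end{enumerate}
\end{thm}

\subsection{Fusion and one moving point}
\label{ss:classical}

The next lemma is standard in the theory of the fusion product; see~\cite[\S 5]{mv} or~\cite[\S 1.7]{br}. We recall the argument, since it is usually written for two points.

\begin{lem}
\label{lem:fusion}
Let $\scF = \sfC_P(\scA)$.
\begin{enumerate}
\item
\label{it:ula}
The natural map $\scF \otimes u_*\ubk \to u_*u^*\scF$ is an isomorphism.
\item
\label{it:merge}
Theorem~\ref{thm:main}\eqref{it:formula} holds if $P_\alpha = \varnothing$.
\end{enumerate}
\end{lem}

\begin{proof}
Number the elements of $P$; for~\eqref{it:merge}, do this so that the fibers of $\alpha$ are intervals. Let $\mu$ be the ind-proper map to $\BD_P$ from the space of chains of modifications of the trivial bundle, the $p$-th one taking place at $y_p$. On this space, let $\scT$ be the twisted external product of the $\scA_p$'s. Locally in the smooth topology, and over $\bA^P_\eta$, it is isomorphic to the complex $(\bigboxtimes_p \scA_p) \boxtimes \ubk$ on $(\Gr_G)^P \times \bA^P_\eta$.

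On each fiber of $\BD_P$ the complex $\mu_*\scT$ is an external product of convolutions, hence is perverse. So $\mu_*\scT[|P|]$ lies in perverse degrees $\leq 0$, and its restriction over the complement of $U$ lies in degrees $<0$. Its Verdier dual has the same form. As $\mu$ is an isomorphism over $U$, it follows that $\mu_*\scT[|P|] = \scS_P(\scA)$.

The property in~\eqref{it:ula} holds for $(\bigboxtimes_p \scA_p) \boxtimes \ubk$, is local in the smooth topology, and is preserved by $\mu_*$ and by $\scA_* \boxtimes (-)$. This proves~\eqref{it:ula}. In~\eqref{it:merge} the only $\alpha$-special function is $1$, and $\Psi^\alpha_1(\scF) = \scA_* \boxtimes \bar\alpha^*\mu_*\scT[|Q|]$. The argument of the previous paragraph, applied over $\bA^Q_\eta$, identifies $\bar\alpha^*\mu_*\scT[|Q|]$ with $\scS_Q(\scB)$. By the definition of the commutativity constraint through fusion, this identification does not depend on the numbering.
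\end{proof}

We also use the following known results about a single moving point. As in~\cite{ar}, we refer to~\cite{arbook} for accounts with general coefficients.
\begin{enumerate}
\item[(a)]
If $P = \{o\}$ and $Q = \varnothing$, the nearby cycles of every perverse sheaf are well defined, and are its unipotent nearby cycles~\cite{beilinson}; see also~\cite{morel} and~\cite[\S 9.2]{arbook}.
\item[(b)]
The unipotent nearby cycles of $\sfC_{\{o\}}(\scA_*,\scA_o)$ are canonically isomorphic to $\scA_* \star \sfZ(\scA_o)$, which is therefore perverse; see~\cite[\S 3.2]{gaitsgory} and~\cite[Proposition~3.2.1]{arbook}.
\item[(c)]
The functor $\sfZ$ is monoidal; see~\cite[Theorem~1]{gaitsgory} and~\cite[Theorem~3.4.1]{arbook}.
\end{enumerate}
The unordered product $\bigstar_p \sfZ(\scA_p)$ in the theorem is formed using the centrality isomorphisms of $\sfZ$. These match the commutativity constraint (see~\cite{gaitsgory-app} and~\cite[Theorem~3.5.1]{arbook}), so~(c) identifies this product canonically with $\sfZ(\bigstar_p \scA_p)$.

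\begin{lem}
\label{lem:one-point}
Theorem~\ref{thm:main}\eqref{it:formula} holds if $P = Q \amalg \{o\}$ and $\alpha$ sends $o$ to $*$ and is the identity on $Q$.
\end{lem}

\begin{proof}
The open subset $\Omega \subset \bA^P$ where $y_q \notin \{0,y_o\}$ for all $q \in Q$ contains $\bar\alpha(\bA^Q_\eta)$. Over $\Omega$, factorization identifies $\bGr_P$ with $\bGr_{\{o\}} \times \BD_Q$. It identifies $\sfC_P(\scA)$ with $\sfC_{\{o\}}(\scA_*,\scA_o) \boxtimes \scS_Q(\scB)$, because both are the intermediate extension of the same perverse sheaf over $U$. Hence
\[
\pH^n \Psi^\alpha_\ba(\sfC_P(\scA)) \cong \pH^n \Psi_{\ba(o)} \bigl( \sfC_{\{o\}}(\scA_*,\scA_o) \bigr) \boxtimes \scS_Q(\scB),
\]
where $\Psi$ on the right refers to the map $\{o\}_* \to \varnothing_*$. We conclude by~(a) and~(b).
\end{proof}

\subsection{Hyperbolic localization}
\label{ss:hyperbolic}

Fix $\scF = \sfC_P(\scA)$. Let $\cL^+$ be the group scheme over $\bA^P$ of maps to $G$, from the completion of $\bA^1$ along $0$ and the $y_p$'s, that send $0$ into $B$. It acts on $\bGr_P$ by changing the trivialization. The usual description of $\bGr_P$ by lattices in a representation of $G$ provides an $\cL^+$-stable closed subscheme $X \subset \bGr_P$ containing the support of $\scF$, with two properties. First, $\cL^+$ acts on $X$ through a quotient that is smooth of finite type over $\bA^P$. Second, there is a $T$-equivariant closed immersion $X \subset Y \times \bA^P$ over $\bA^P$, where $Y$ is the projective space of a $T$-module.

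We call a complex on $X_S$ \emph{equivariant} if its pullbacks under the action and projection maps of this smooth quotient are isomorphic. The complex $\scF$ is equivariant, because this is true over $U$ and intermediate extension commutes with smooth pullback. Equivariance is preserved by tensoring with a complex on $S$. It is also preserved by restriction and, by smooth base change, by direct image along an immersion $S' \to S$.

Let $\Gm$ act on $X$ and $Y$ through a regular cocharacter of $T$. Let $Y^+$, resp.~$Y^-$, be the disjoint union of the attracting, resp.~repelling, sets of the components of $Y^{\Gm}$. Then $X^\pm = X \times_Y Y^\pm$ has the same description in terms of $X$. For $S \subset \bA^P$ locally closed we have natural maps $e^\pm : X_S^\pm \to X_S$ and $f^\pm : X_S^\pm \to S$. For a complex $\scK$ on $X_S$ we define a complex on $S$ by
\[
\sfH(\scK) = (f^+)_! (e^+)^* \scK.
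\]
If $S$ is open and $\scK$ is equivariant, Braden's theorem gives a functorial isomorphism
\begin{equation}
\label{eqn:braden}
\sfH(\scK) \cong (f^-)_* (e^-)^! \scK.
\end{equation}
(Apply~\cite[Theorem~1 and~(1)]{braden} on the smooth variety $Y \times S$, and push forward along the proper map $Y^{\Gm} \times S \to S$. See also~\cite[Theorem~B]{richarz}.)

\begin{lem}
\label{lem:commute}
The functor $\sfH$ commutes with restriction to locally closed subsets of $S$ and with tensoring by complexes on $S$. On equivariant complexes, it commutes with direct image along inclusions of open subsets of $\bA^P$. In particular, there is an isomorphism of inductive systems
\[
\sfH(\Delta_\bc(\scF)) \cong \Delta_\bc(\sfH(\scF)).
\]
\end{lem}

\begin{proof}
The first assertion is proper base change and the projection formula. The second holds because direct images commute with $(e^-)^!$ and $(f^-)_*$ in~\eqref{eqn:braden}. Applying both to~\eqref{eqn:Theta}, we get $\sfH(\Theta(\scF,\scL,\scM)) \cong \Theta(\sfH(\scF),\scL,\scM)$, functorially in $\scL$ and $\scM$.
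\end{proof}

\begin{lem}
\label{lem:conservative}
Let $(\scK_c)$ be an inductive system of equivariant complexes on $X_S$. If $(\sfH(\scK_c))$ is negligible, then so is $(\scK_c)$.
\end{lem}

\begin{proof}
Let $s \in S$ be a closed point with $m$ distinct nonzero coordinates. The fibers of $\bGr_P$ and $\cL^+$ at $s$ are $\Fl_G \times (\Gr_G)^m$ and $I \times (L^+G)^m$, so $X_s$ is a finite union of $I^{m+1}$-orbits. By the Bruhat decomposition, each orbit $O$ contains a $T$-fixed point $x_O$, and acting on $x_O$ identifies a finite product of affine root subgroups with $O$. This has two consequences. By equivariance, the cohomology sheaves of $\scK_c$ are constant on $O$. Moreover, $O$ is an affine space on which $\Gm$ acts linearly with nonzero weights. In particular the $x_O$'s are the only $\Gm$-fixed points of $X_s$. Writing $\Sigma_O \subset X_s$ for the attracting set of $x_O$, we thus have
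\[
\sfH(\scK_c)_s = \bigoplus_O R\Gamma_{\mathrm{c}}(\Sigma_O, \scK_c).
\]

Suppose that $(\scK_c)$ is not negligible on some orbit, and choose such an orbit $O$ of maximal dimension. Any other orbit $O'$ that meets $\Sigma_O$ has $x_O$ in its closure, so $\dim O' > \dim O$. The system is then negligible on $O'$, and the hypercohomology spectral sequence gives $\varinjlim_c H^\bullet_{\mathrm{c}}(\Sigma_O \cap O', \scK_c) = 0$. The remaining piece $\Sigma_O \cap O$ is a linear subspace of $O$, of dimension $d$ say. Therefore
\[
\varinjlim_c H^{i+2d}_{\mathrm{c}}(\Sigma_O, \scK_c)
\cong \varinjlim_c H^{i+2d}_{\mathrm{c}}(\Sigma_O \cap O, \scK_c)
\cong \varinjlim_c \scH^i(\scK_c)_{x_O}.
\]
The left-hand side vanishes for all $i$ by hypothesis, which contradicts the choice of $O$.
\end{proof}

\begin{lem}
\label{lem:constant}
The complex $\sfH(\scF)$ on $\bA^P_\eta$ has constant cohomology sheaves.
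\end{lem}

\begin{proof}
Consider the following two conditions on a complex $\scE$ on $\bA^P_\eta$:
\begin{enumerate}
\item[(i)] $u^*\scE$ has constant cohomology sheaves;
\item[(ii)] $\scE \otimes u_*\ubk$ lies in the essential image of $u_*$, i.e.~its $!$-restriction to the complement of $U$ vanishes.
\end{enumerate}
The complex $\sfH(\scF)$ satisfies~(i), because over $U$ the ind-scheme $\bGr_P$, the action of $\Gm$ and the sheaf $\scF$ form a constant family. It satisfies~(ii) by Lemmas~\ref{lem:fusion}\eqref{it:ula} and~\ref{lem:commute}.

Let $\scE \neq 0$ satisfy both conditions, and let $n$ be minimal with $\scH^n(\scE) \neq 0$. By~(ii) we have $\scE \otimes u_*\ubk \cong u_*u^*\scE$. Since $U$ is dense in the smooth variety $\bA^P_\eta$, we have $\scH^0(u_*\ubk) = \ubk$, and so
\[
\scH^n(\scE) \cong \scH^n(\scE \otimes u_*\ubk) \cong \scH^0 \bigl( u_*u^*\scH^n(\scE) \bigr).
\]
By~(i) this sheaf is constant. Constant sheaves satisfy~(ii), which is stable under cones, so $\tau^{>n}\scE$ again satisfies both conditions. We conclude by induction on the number of nonzero cohomology sheaves.
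\end{proof}

\begin{prop}
\label{prop:key}
For any surjective pointed maps $\alpha : P_* \to Q_*$ and $\beta : Q_* \to R_*$, the system $(\Delta_\bc(\sfC_P(\scA)))$ is negligible.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:constant} and~\ref{lem:base}, the system $(\Delta_\bc(\sfH(\scF)))$ is negligible. By Lemma~\ref{lem:commute} it is isomorphic to $(\sfH(\Delta_\bc(\scF)))$. The complexes $\Delta_\bc(\scF)$ are equivariant in view of~\eqref{eqn:Theta}, so Lemma~\ref{lem:conservative} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with~\eqref{it:formula}. By Lemma~\ref{lem:fusion}\eqref{it:merge} we may assume that $P_\alpha \neq \varnothing$. Factor $\alpha$ as
\[
P_* \xrightarrow{\ \delta\ } (Q \amalg \{o\})_* \xrightarrow{\ \gamma\ } Q_*,
\]
where $\delta$ sends $P_\alpha$ to $o$ and agrees with $\alpha$ elsewhere, and $\gamma$ is as in Lemma~\ref{lem:one-point}. Set $\scA_o = \bigstar_{p \in P_\alpha} \scA_p$. By Lemma~\ref{lem:fusion}\eqref{it:merge}, the $\delta$-nearby cycles of $\sfC_P(\scA)$ are well defined and equal to $\sfC_{Q \amalg \{o\}}(\scA_*, \scA_o, (\scB_q)_{q \in Q})$. By Lemma~\ref{lem:one-point}, the $\gamma$-nearby cycles of the latter are well defined and equal to $\sfC_Q(\scA_* \star \sfZ(\scA_o), (\scB_q)_{q \in Q})$, which is $\sfC_Q(\scB)$ by~(c). Proposition~\ref{prop:key} and Lemma~\ref{lem:criterion}, applied to $\delta$ and $\gamma$, now show that the $\alpha$-nearby cycles of $\sfC_P(\scA)$ are well defined, and that
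\[
\Upsilon^\alpha(\sfC_P(\scA)) \xrightarrow{\ \sim\ } \Upsilon^\gamma \Upsilon^\delta(\sfC_P(\scA)) \cong \sfC_Q(\scB).
\]
This isomorphism is canonical and functorial in $\scA$: the choices made in~\S\ref{ss:hyperbolic} serve only to prove that the first map is invertible.

For~\eqref{it:composition}, apply~\eqref{it:formula} to $(\alpha,\scA)$ and then to $(\beta,\scB)$. This shows that $\Upsilon^\alpha(\sfC_P(\scA))$ and $\Upsilon^\beta \Upsilon^\alpha(\sfC_P(\scA))$ are well defined. By Proposition~\ref{prop:key} and Lemma~\ref{lem:criterion}, the morphism~\eqref{eqn:composition} is an isomorphism. \qed

\begin{rmk}
One can also order $P_\alpha$, send its elements to $*$ one at a time, and merge the remaining points last. Applying Proposition~\ref{prop:key} and Lemma~\ref{lem:criterion} at each step proves the theorem with the convolution in $\scB_*$ taken in the chosen order, and uses neither~(c) nor~\cite{gaitsgory-app}. For $Q = \varnothing$ it identifies $\Upsilon^\alpha(\sfC_P(\scA))$ with the iterated unipotent nearby cycles along the coordinates, taken in any order. This is the form in which the result is used in~\cite{bbfk}.
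\end{rmk}

\end{document}
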